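\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{im}


\begin{document}
\title[The rigidity transition for perturbed lattices]
{A short proof of the rigidity transition for Gaussian perturbed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Move each point of $\Z^d$ by an independent $N_d(0,\sigma^2I)$ vector. The
resulting point process is rigid if the points outside any ball determine how
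many lie inside, and deletion tolerant if removing a point produces a law
absolutely continuous with respect to the original one. Peres and Sly proved
that for $d\ge3$ both properties undergo a phase transition in $\sigma$. We give
a short, self-contained proof. The main simplification is a zero--one argument
which turns non-singularity at one value of $\sigma$ directly into mutual
absolute continuity at every larger value. In a separate final section we prove
their conjecture that, for all i.i.d.\ perturbations, rigidity is equivalent to
deletion singularity. In particular the two Gaussian thresholds coincide.
\end{abstract}

\maketitle

\section{Introduction}

Given i.i.d.\ random vectors $\{Y_x\}_{x\in\Z^d}$ in $\R^d$, the perturbed
lattice is the point process $\Pi=\{x+Y_x:x\in\Z^d\}$. Its points carry no
labels, so it is not clear whether an observer could notice that some of them
are missing. For a finite set $S\subset\Z^d$ put
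$\Pi_S=\{x+Y_x:x\in\Z^d\setminus S\}$, and let $\Q_S$ be the law of $\Pi_S$. We
abbreviate $\Pi_0=\Pi_{\{0\}}$, $\Q_0=\Q_{\{0\}}$ and $\Q=\Q_\emptyset$.

Throughout, $S$ and $T$ are finite subsets of $\Z^d$. A configuration is a
locally finite collection of points of $\R^d$, counted with multiplicity. The
process $\Pi$ is almost surely a configuration, since the expected number of its
points in a ball $B$ is $\E|\Z^d\cap(B-Y_0)|<\infty$.

\begin{definition}
Call a random vector $Z$ a $\Pi$-point if $Z\in\Pi$ almost surely. The process
$\Pi$ is {\bf deletion tolerant} if the law of $\Pi\setminus Z$ is absolutely
continuous with respect to $\Q$ for every $\Pi$-point $Z$. It is {\bf deletion
singular} if that law is singular to $\Q$ for every $\Pi$-point $Z$. It is
{\bf rigid} if for each ball $B$ some measurable function $N_B$ satisfies
$N_B(\Pi\setminus B)=|\Pi\cap B|$ almost surely.
\end{definition}

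These notions go back to Holroyd and Soo~\cite{HS} and to Ghosh and
Peres~\cite{GP}. All three can be read off from the laws $\Q_S$.

\begin{proposition}\label{p:criteria}
The following hold for any law of the perturbations.
\begin{enumerate}[\rm(i)]
\item $\Pi$ is rigid if and only if $\Q_S\perp\Q_T$ whenever $|S|\ne|T|$.
\item If $\Q_0\perp\Q$ then $\Pi$ is deletion singular. If $\Q_0\ll\Q$ then
$\Pi$ is deletion tolerant.
\end{enumerate}
\end{proposition}

Part (ii) is observed in~\cite[Section 5]{PS}. Part (i) is a variant
of~\cite[Proposition 1.2]{PS}. Comparing two deleted processes with each other,
as is also done in~\cite{DGL}, makes its proof almost immediate.

For $d\le2$, Gaussian perturbed lattices are never deletion
tolerant~\cite{HS}. Peres and Sly~\cite[Theorem 1.3]{PS} discovered that higher
dimensions behave differently. Our purpose is to give a simpler proof of their
theorem, which we state with an explicit upper bound added.

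\begin{theorem}[Peres and Sly]\label{t:gaussian}
Suppose that $d\ge3$ and $Y_x\sim N_d(0,\sigma^2I)$. There are thresholds
$0<\sigma_r(d)\le\sigma_c(d)\le50$ with the following properties.
\begin{itemize}
\item For $\sigma>\sigma_c$, the process $\Pi$ is deletion tolerant, and the
laws of $\Pi$ and $\Pi_0$ are mutually absolutely continuous.
\item For $0<\sigma<\sigma_c$, it is deletion singular.
\item For $0<\sigma<\sigma_r$, it is rigid.
\item For $\sigma>\sigma_r$, it is not rigid.
\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{s:main}--\ref{s:rigidity}. It uses no result
about point processes or random paths from the literature.

Peres and Sly conjectured that $\sigma_r=\sigma_c$, and more generally that
rigidity and deletion singularity agree for i.i.d.\ perturbations. They showed
that the two can differ for a process whose points come in correlated
pairs~\cite[Theorem 1.6]{PS}. We confirm the conjecture in
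Section~\ref{s:equal}, which is not needed for Theorem~\ref{t:gaussian}.

\begin{theorem}\label{t:equal}
In every dimension and for every law of the i.i.d.\ perturbations, $\Pi$ is
rigid if and only if it is deletion singular. Consequently
$\sigma_r(d)=\sigma_c(d)$ for all $d\ge3$.
\end{theorem}

\subsection{Absolute continuity}
In the Gaussian case we write $\Q_S^\sigma$ when the parameter matters. The
existence of both thresholds, and the behavior above them, come from one
statement.

\begin{proposition}\label{p:smoothing}
Let $0<\tau<\sigma$. If $\Q_S^\tau$ and $\Q_T^\tau$ are not mutually singular,
then $\Q_S^\sigma$ and $\Q_T^\sigma$ are mutually absolutely continuous.
\end{proposition}

In~\cite{PS}, adding Gaussian noise is used to show that non-singularity
persists as $\sigma$ grows. A separate argument, with conditional laws,
couplings and Kolmogorov's zero--one law, upgrades non-singularity to absolute
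continuity at a fixed $\sigma$. That argument is then extended to $k$ deleted
points and used again to characterize rigidity
\cite[Sections 5 and 6]{PS}. The two steps are much easier taken together,
because the added noise itself produces the required tail event. The proof of
Proposition~\ref{p:smoothing} is a single paragraph, and it treats all $S$ and
$T$ at once.

\subsection{Paths}
It remains to treat very large and very small $\sigma$. For large $\sigma$ we
keep the strategy of~\cite{PS}, which builds on~\cite{ACHZ,BP}: push the lattice
points one step along a random path, and bound the second moment of the
likelihood ratio. The path must rarely meet an independent copy of itself. In
dimension three, \cite{PS} imports such a path from Benjamini, Pemantle and
Peres~\cite{BPP}, who construct it from a spin system on a tree. We use instead
the idea of H\"aggstr\"om and Mossel~\cite{HM} of a random drift that is
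refreshed on many time scales. Nearest-neighbor steps are not needed here, so we
can just integrate the drift and round. This gives a one-line formula for the
path, and the estimate it must satisfy follows by looking at one uniform
variable. That unpredictability gives exponential moments for the number of
meetings is the principle of~\cite[Lemma 3.1]{BPP}.

For small $\sigma$, a missing point forces an infinite chain of mismatched
labels, as in~\cite[Lemma 2.2]{PS}; see~\cite{DGL} for the version with two
deleted sets. We rule out the chain by one Gaussian union bound. This replaces
the optimization over all bijections and the growth constant of greedy lattice
paths used in~\cite{PS}.

\section{Proof of Theorem~\ref{t:gaussian}}\label{s:main}

In this section $d\ge3$, the perturbations are $N_d(0,\sigma^2I)$, and $|z|$ is
the Euclidean norm of a vector $z$.

\subsection{Absolute continuity for large perturbations}

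Let $\{U_{k,j}\}_{k,j\ge0}$ be independent and uniform on $[0,1]^2$. For
$n\ge0$ define
\[
W_n=\sum_{i=0}^{n-1}\sum_{k\ge0}2^{-k/4}\,U_{k,\lfloor i/2^k\rfloor},
\qquad
\gamma_n=(n,\lfloor W_n\rfloor,0,\dots,0)\in\Z^d,
\]
where $W_n\in\R^2$ is rounded down in each coordinate. The path $\gamma$ starts
at $0$ and visits no site twice. Since $\sum_k2^{-k/4}<7$, its steps satisfy
$|\gamma_{n+1}-\gamma_n|^2\le1+7^2+7^2=99$.

\begin{lemma}\label{l:path}
Let $\gamma'$ be an independent copy of $\gamma$, and let $J$ be the number of
$n\ge1$ with $\gamma_n=\gamma_n'$. Then $\E(1+\epsilon)^J<\infty$ for
$0<\epsilon<1/24$.
\end{lemma}

\begin{proof}
Fix $0\le m<n$. The integers $m,\dots,n-1$ include a dyadic block
$\{j2^k,\dots,(j+1)2^k-1\}$ with $2^k\ge(n-m)/4$. The variable $U_{k,j}$ does
not appear in $W_0,\dots,W_m$, and its coefficient in $W_n$ is $2^{3k/4}$. Given
all the other variables, $W_n$ is therefore uniform on a square of area
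$2^{3k/2}$. Hence for every $z\in\Z^d$,
\[
\P[\gamma_n=z\mid\gamma_0,\dots,\gamma_m]\le2^{-3k/2}\le8(n-m)^{-3/2}.
\]
Conditioning on $\gamma'$ and applying this $r$ times gives
\[
\E\binom Jr
=\sum_{0<n_1<\dots<n_r}\P[\gamma_{n_i}=\gamma'_{n_i}\text{ for all }i\le r]
\le\Big(8\sum_{\ell\ge1}\ell^{-3/2}\Big)^r\le24^r.
\]
So $\E(1+\epsilon)^J=\sum_{r\ge0}\epsilon^r\,\E\binom Jr\le(1-24\epsilon)^{-1}$.
\end{proof}

\begin{proposition}\label{p:large}
If $\sigma\ge50$ then $\Q_0\ll\Q$.
\end{proposition}

\begin{proof}
Take $\gamma$ independent of $Y=\{Y_x\}$. Set
$H_{\gamma_n}=\gamma_{n+1}-\gamma_n$ for $n\ge0$, and $H_x=0$ off the path. The
map $x\mapsto x+H_x$ is a bijection from $\Z^d$ onto $\Z^d\setminus\{0\}$, so
$\{x+H_x+Y_x:x\in\Z^d\}$ has law $\Q_0$. It thus suffices to show that the law
of the field $Y+H$ is absolutely continuous with respect to that of $Y$.

On a finite set $\Lambda\subset\Z^d$, the likelihood ratio of $Y+H$ to $Y$ is
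\[
L(y)=\E\exp\Big(\sigma^{-2}\sum_{x\in\Lambda}
\big(\langle H_x,y_x\rangle-\tfrac12|H_x|^2\big)\Big).
\]
Let $H'$ be built from an independent copy $\gamma'$. The first coordinate of
$\gamma_n$ is $n$, so the two paths share exactly $J+1$ sites. Writing $L^2$ as
an average over $H$ and $H'$ and integrating out $Y$, we get
\[
\E L(Y)^2=\E\exp\Big(\sigma^{-2}\sum_{x\in\Lambda}\langle H_x,H_x'\rangle\Big)
\le\E e^{99(J+1)/\sigma^2}=:K.
\]
The constant $K$ does not depend on $\Lambda$. It is finite by
Lemma~\ref{l:path}, because $99/\sigma^2<1/25<\log(25/24)$. By Cauchy--Schwarz,
\[
\P[Y+H\in A]^2\le K\,\P[Y\in A]
\]
for every event $A$ depending on finitely many coordinates. This inequality is
preserved by monotone limits of events, so it holds for all measurable $A$.
\end{proof}

\subsection{Singularity for small perturbations}

\begin{proposition}\label{p:small}
Suppose that $\theta:=\sum_{z\in\Z^d\setminus\{0\}}e^{-|z|^2/(8\sigma^2)}<1$, as
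is the case for all small $\sigma$. Then $\Q_S\perp\Q_T$ whenever $|S|\ne|T|$.
\end{proposition}

\begin{proof}
Let $|S|<|T|$. If $\Q_S$ and $\Q_T$ are not singular, we can couple two copies
$Y,Y'$ of the perturbation field so that $\Pi_S=\Pi_T'$ with positive
probability. (Couple the two configurations maximally, then sample each field
given its configuration.) On this event there is a bijection
$\phi:\Z^d\setminus S\to\Z^d\setminus T$ with $x+Y_x=\phi(x)+Y'_{\phi(x)}$.

Iterate $\phi$ from each site of $T$, stopping if the orbit is in $S$. Since
$\phi$ is injective and takes no value in $T$, these $|T|$ orbits are
self-avoiding and pairwise disjoint. At most $|S|$ of them stop. So there are
distinct sites $x_0\in T,x_1,x_2,\dots$ whose increments $z_i=x_{i+1}-x_i$
satisfy $z_i=Y_{x_i}-Y'_{x_{i+1}}$. In particular, for every $n\ge1$,
\begin{equation}\label{e:chain}
V:=\sum_{i<n}|z_i|^2
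=\sum_{i<n}\langle z_i,Y_{x_i}\rangle+\sum_{i<n}\langle-z_i,Y'_{x_{i+1}}\rangle.
\end{equation}

For deterministic distinct sites $x_0,\dots,x_n$, each sum on the right is
$N(0,\sigma^2V)$, and \eqref{e:chain} forces one of them to be at least $V/2$.
Whatever the coupling, this has probability at most $2e^{-V/(8\sigma^2)}$.
Summing over $x_0\in T$ and the nonzero increments $z_0,\dots,z_{n-1}$ gives
$\P[\Pi_S=\Pi_T']\le2|T|\theta^n$. Letting $n\to\infty$ yields a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gaussian}}
Define
\begin{align*}
\sigma_c&=\inf\{\sigma>0:\Q_0^\sigma\not\perp\Q^\sigma\},\\
\sigma_r&=\inf\{\sigma>0:\Q_S^\sigma\not\perp\Q_T^\sigma
\text{ for some }S,T\text{ with }|S|\ne|T|\}.
\end{align*}
Clearly $\sigma_r\le\sigma_c$. Propositions~\ref{p:small} and~\ref{p:large} give
$\sigma_r>0$ and $\sigma_c\le50$.

If $\sigma<\sigma_c$ then $\Q_0^\sigma\perp\Q^\sigma$ by definition. If
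$\sigma>\sigma_c$ then $\Q_0^\tau\not\perp\Q^\tau$ for some $\tau<\sigma$, so
$\Q_0^\sigma$ and $\Q^\sigma$ are mutually absolutely continuous by
Proposition~\ref{p:smoothing}. Proposition~\ref{p:criteria}(ii) now gives the
first two assertions.

If $\sigma<\sigma_r$ then $\Q_S^\sigma\perp\Q_T^\sigma$ whenever $|S|\ne|T|$. If
$\sigma>\sigma_r$, Proposition~\ref{p:smoothing} shows that this fails for some
such pair. Proposition~\ref{p:criteria}(i) gives the last two assertions. \qed

\section{Absolute Continuity}\label{s:ac}

\begin{proof}[Proof of Proposition~\ref{p:smoothing}]
Let $A$ be a measurable set of configurations with $\Q_S^\sigma(A)=0$. For a
configuration $\omega$, let $h(\omega)$ be the probability of landing in $A$
when the points of $\omega$ are moved by independent
$N_d(0,(\sigma^2-\tau^2)I)$ vectors. Since variances add,
\[
\int h\,d\Q_S^\tau=\Q_S^\sigma(A)=0,\qquad\int h\,d\Q_T^\tau=\Q_T^\sigma(A).
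\]
Thus $h=0$ almost surely under $\Q_S^\tau$. By non-singularity, $h=0$ with
positive probability under $\Q_T^\tau$. Now translates of a nondegenerate
Gaussian law have the same null sets, so relocating finitely many points of
$\omega$ does not change whether $h(\omega)=0$. Hence $\{h(\Pi_T)=0\}$ is a tail
event of the independent variables $Y_x\sim N_d(0,\tau^2I)$. By Kolmogorov's
zero--one law it has probability one, and so $\Q_T^\sigma(A)=0$. This proves
$\Q_T^\sigma\ll\Q_S^\sigma$, and the reverse follows by symmetry.
\end{proof}

\section{Rigidity}\label{s:rigidity}

\begin{proof}[Proof of Proposition~\ref{p:criteria}]
(i) There are only countably many finite subsets of $\Z^d$. So the singularity
condition is equivalent to the existence of a measurable function $N$ such that,
almost surely,
\begin{equation}\label{e:count}
N(\Pi_S)=|S|\quad\text{for all finite }S\subset\Z^d.
\end{equation}
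Given such an $N$ and a ball $B$, take $S=\{x:x+Y_x\in B\}$ in~\eqref{e:count}.
This gives $N(\Pi\setminus B)=|\Pi\cap B|$, so $\Pi$ is rigid. Conversely,
suppose that $\Pi$ is rigid. Let $B_n$ be the ball of radius $n$ about $0$ and
put
\[
N(\omega)=\limsup_{n\to\infty}
\big(N_{B_n}(\omega\setminus B_n)-|\omega\cap B_n|\big).
\]
Once $B_n$ contains the points $x+Y_x$ with $x\in S$, we have
$\Pi_S\setminus B_n=\Pi\setminus B_n$. For $\omega=\Pi_S$ the bracket is then
$|\Pi\cap B_n|-|\Pi_S\cap B_n|=|S|$, which proves~\eqref{e:count}.

(ii) By translation invariance, either hypothesis holds with $\Q_{\{x\}}$ in
place of $\Q_0$ for every $x$. If $Z$ is a $\Pi$-point then $\Pi\setminus Z$ is
one of the configurations $\Pi_{\{x\}}$, so
$\P[\Pi\setminus Z\in A]\le\sum_x\Q_{\{x\}}(A)$. For tolerance, apply this to an
arbitrary $\Q$-null set $A$. For singularity, apply it to a set $A$ with
$\Q(A)=1$ that is null for all of the countably many $\Q_{\{x\}}$.
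\end{proof}

The proof of Theorem~\ref{t:gaussian} is now complete.

\section{Deletion singularity implies rigidity}\label{s:equal}

We turn to Theorem~\ref{t:equal}, so $d$ and the law of the perturbations are
now arbitrary. The idea is to compare the densities of the processes $\Pi_S$
inside a ball. These are partition functions of matchings, to which we apply the
classical switching of two matchings along an alternating path, familiar from
the monomer--dimer theory of Heilmann and Lieb~\cite{HL}.

Let $\lambda$ be the sum over $x\in\Z^d$ of the laws of $x+Y_x$. This measure is
finite on balls. Let $f_x$ be the density of $x+Y_x$ with respect to $\lambda$.
Fix a ball $B$ and put $q_x=\P[x+Y_x\notin B]$. For $p_1,\dots,p_k\in B$ define
\begin{equation}\label{e:density}
D_S(p_1,\dots,p_k)=\sum_\phi\ \prod_{i=1}^kf_{\phi(i)}(p_i)
\prod_{x\notin S\cup\im\phi}q_x,
\end{equation}
where $\phi$ runs over the injections from $\{1,\dots,k\}$ to $\Z^d\setminus S$.
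Decomposing according to which sites send their point into $B$, we see that
$D_S$ is the density of $\Pi_S\cap B$. The reference measure, the same for all
$S$, is the one induced on configurations in $B$ by
$\sum_{k\ge0}\lambda^{\otimes k}/k!$.

\begin{lemma}\label{l:switch}
If $|S|<|T|$ then, pointwise,
\[
D_S\,D_T\le\sum_{x\in T\setminus S}D_{S\cup\{x\}}\,D_{T\setminus\{x\}}.
\]
\end{lemma}

\begin{proof}
We map the terms on the left injectively to equal terms on the right. A term on
the left is indexed by a pair of injections $(\phi,\psi)$, with $\phi$ avoiding
$S$ and $\psi$ avoiding $T$. For each $i$ draw an arrow from $\phi(i)$ to
$\psi(i)$. At most one arrow enters, and at most one leaves, any site. No arrow
enters $T$ and none leaves $S$.

Following the arrows from the sites of $T$ for as long as possible gives $|T|$
disjoint finite paths, some perhaps of length zero. Since $|T|>|S|$, one of them
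ends outside $S$. Choose one by a fixed rule, and say that it runs from $x$ to
$y$. No site of this path is in $S$, so $x\in T\setminus S$.

Reverse the path, that is, interchange $\phi(i)$ and $\psi(i)$ for each of its
arrows. We obtain injections $\phi'$ avoiding $S\cup\{x\}$ and $\psi'$ avoiding
$T\setminus\{x\}$. Moreover $y\notin S\cup\im\phi$, $y\in T\cup\im\psi$, and
\begin{align*}
(S\cup\{x\})\cup\im\phi'&=(S\cup\im\phi)\cup\{y\},\\
(T\setminus\{x\})\cup\im\psi'&=(T\cup\im\psi)\setminus\{y\}.
\end{align*}
So the factor $q_y$ passes from the first weight in the product to the second,
and the factors $f$ are only redistributed. The term indexed by
$(x,\phi',\psi')$ therefore equals the term indexed by $(\phi,\psi)$. Finally,
$(x,\phi',\psi')$ determines $(\phi,\psi)$: follow the new arrows backwards from
$x$ as far as possible, and reverse that path again.
\end{proof}

We also need a standard fact. Let $P,P'$ be probability measures on a
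$\sigma$-field generated by a filtration $(\mathcal F_n)$, with densities
$a_n,a_n'$ on $\mathcal F_n$ with respect to a common measure. Then
\begin{equation}\label{e:ratio}
\begin{gathered}
a_n'/a_n\text{ has a finite limit $P$-a.s.,}\\
\text{and this limit is $0$ $P$-a.s.\ if and only if }P\perp P'.
\end{gathered}
\end{equation}
Indeed, under $P+P'$ the bounded martingale $a_n/(a_n+a_n')$ converges to
$g=dP/d(P+P')$. So the limit in~\eqref{e:ratio} is $(1-g)/g$, the density of the
absolutely continuous part of $P'$ with respect to $P$.

\begin{proof}[Proof of Theorem~\ref{t:equal}]
Rigidity implies deletion singularity by the two parts of
Proposition~\ref{p:criteria}. Conversely, suppose that $\Pi$ is deletion
singular. Taking $Z=x+Y_x$ shows that $\Q_{\{x\}}\perp\Q$ for every $x$. It
follows that $\Q_{S\cup\{x\}}\perp\Q_S$ whenever $x\notin S$. For otherwise we
could couple these two laws to agree with positive probability, and add to both
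configurations the same independent copy of $\{y+Y_y:y\in S\}$. This would make
$\Q_{\{x\}}$ and $\Q$ non-singular.

Let $|S|<|T|$, and write $D_S^n$ for the density~\eqref{e:density} in the ball
$B_n$, evaluated at $\omega\cap B_n$. Under $\Q_S$ we have $0<D_S^n<\infty$
almost surely, and Lemma~\ref{l:switch} gives
\[
\frac{D_T^n}{D_S^n}\le\sum_{x\in T\setminus S}
\frac{D_{S\cup\{x\}}^n}{D_S^n}\cdot\frac{D_{T\setminus\{x\}}^n}{D_S^n}.
\]
By~\eqref{e:ratio}, in each summand the first ratio tends to $0$ and the second
has a finite limit, $\Q_S$-almost surely. Hence $D_T^n/D_S^n\to0$, and
$\Q_S\perp\Q_T$ by~\eqref{e:ratio} again. Proposition~\ref{p:criteria}(i) shows
that $\Pi$ is rigid.

In the Gaussian case, any $\sigma\in(\sigma_r,\sigma_c)$ would give a deletion
singular process that is not rigid. Therefore $\sigma_r=\sigma_c$.
\end{proof}

\end{document}
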